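# A coupling proof of the normal approximation for Chatterjee's correlation under shrinking alternatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Auddy, Deb and Nandy found the detection threshold of Chatterjee's independence test by proving finite-sample bounds on the bias of his coefficient and on its Wasserstein distance to normality. We give a short proof of sharper bounds. The population coefficient is exactly six times the mean squared distance between the marginal and the conditional probability transforms of the response. This couples every alternative to the null hypothesis, and the coupling error is controlled by deleting one observation. The proof imports only the Efron–Stein inequality and the classical Wasserstein bound for independent summands. We recover the original bias bound for all parameters. We recover the original Wasserstein bound for exactly those regularity and moment exponents for which it is true. For the other exponents that bound diverges, and we give a counterexample to it.

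## 1. Introduction

Let $(X_1,Y_1),\dots,(X_n,Y_n)$ be independent copies of a pair $(X,Y)$ with a joint density. Write $F$ for the distribution function of $Y$, and $F(\cdot\mid x)$ for its conditional distribution function given $X=x$. The measure of dependence of Dette, Siburg and Stoimenov [10] is
$$
\xi:=6\int v(y)\,dF(y),\qquad v(y):=\operatorname{Var}F(y\mid X).
$$
It lies in $[0,1]$ and vanishes exactly when $X$ and $Y$ are independent.

Let $R_i$ be the rank of $Y_i$, and let $R_{(1)},\dots,R_{(n)}$ be these ranks listed in increasing order of the $X_i$. Chatterjee [8] estimates $\xi$ by
$$
\xi_n:=1-\frac{3}{n^2-1}\sum_{i=1}^{n-1}\big|R_{(i+1)}-R_{(i)}\big| .
$$

### 1.1 Problem setup and summary of contributions

Under independence, $\sqrt n\,\xi_n$ converges in law to $\mathcal N(0,2/5)$. To find the power of the resulting test, one needs the law of $\xi_n$ when the density changes with $n$ and $\xi\to0$ at an arbitrary rate. The main theorem of Auddy, Deb and Nandy [2, Theorem 2.1] supplies it, with finite-sample error bounds. Our purpose is to prove that theorem simply.

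*Fluctuations.* Put $U=F(Y)$ and $V=F(Y\mid X)$. Then $V$ is uniform, it is independent of $X$, and
$$
\xi=6\,\mathbb E(U-V)^2. \tag{1.1}
$$
We compare $\xi_n$ directly with a sum built from the $V_i$, whose law is the same for every density. The comparison needs no smoothness or moment assumption.

*Bias.* Up to $O(1/n)$, the bias is $-3$ times an average of squared differences between neighbouring conditional distribution functions. Hölder's inequality bounds this average with the optimal power of $n$.

*A correction.* The Wasserstein bound in [2] is stated for all exponents, but it fails for some of the exponents at which it diverges. We prove a bound valid for all exponents and determine exactly when the original one holds. The limit theorem and the power formula of [2] are unaffected, and we obtain them under weaker conditions.

### 1.2 Comparison with existing literature

The proof in [2] replaces the ranks by the values $F(Y_i)$. It justifies this by expanding two variances and a covariance, and comparing each resulting term with its null value through nearest-neighbour estimates. It then uses a U-statistic projection and the interaction-graph form of Stein's method [7].

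For a fixed distribution, asymptotic normality was proved by Lin and Han [14] through a Hájek representation and [7], and by Kroll [13] through empirical processes. Chhaibi, Gamboa and Pellegrini [9] give a martingale approach. Limit theorems for a fixed distribution do not yield the uniform finite-sample bounds considered here. Contiguous alternatives are treated in [5, 18], and rates under independence in [15].

In the present proof, one insertion identity, (A.4), replaces all the covariance expansions. The only variance evaluated is that of an explicit function of two uniform variables.

Several ingredients are borrowed:

- The cyclic rank sum $A_n$ is the permutation oscillation of Chao, Bai and Liang [6]. Under independence, its approximation by the one-dependent sum $B_n$ is due to Angus [1].
- The variable $V$ is Rosenblatt's transform [17]. Identity (1.1) comes from the classical symmetry of the Cramér–von Mises distance.
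- The Efron–Stein inequality is used for parts of the arguments in [13, 14].
- A bias that is quadratic in neighbouring differences is familiar from difference-based variance estimation [16]. See [3] for the bias of the graph-based version of $\xi_n$.

To our knowledge, the new step is to use (1.1) to bound the entire difference between $\xi_n$ and the null sum at once.

### 1.3 Organization

Section 2 states the normal approximation and derives the detection boundary. Section 3 concerns sharpness. Appendix A proves the main results from four short lemmas, which are proved in Appendix B. Statements and numbering from [2] refer to its arXiv version.

## 2. Normal approximation and the detection boundary

**Definition 2.1.** For integrable random variables $S$ and $T$, let $\mathcal W(S,T)$ be the supremum of $|\mathbb E\varphi(S)-\mathbb E\varphi(T)|$ over all $1$-Lipschitz functions $\varphi$. Put $\mathfrak D(S):=\mathcal W(S,G)$, where $G$ is standard normal.

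We write $\|S\|_t=(\mathbb E|S|^t)^{1/t}$, with the usual meaning for $t=\infty$. Let $Y^*\sim F$ be independent of everything else. The assumptions are those of [2].

**Assumption 1.** There are $\eta\in(0,1]$, $\theta\in(1,\infty]$ and nonnegative functions $L_1,L_2$ with $\|L_i(X,Y^*)\|_\theta\le\kappa_1$ such that, for all $x_1,x_2,y$,
$$
|F(y\mid x_1)-F(y\mid x_2)|\le\big(1+L_1(x_1,y)+L_2(x_2,y)\big)\,|x_1-x_2|^\eta .
$$

**Assumption 2.** $\mathbb E|X|^\gamma\le\kappa_2$ for some $\gamma>1$.

Define
$$
\frac1p:=\frac1\theta+\frac\eta\gamma+\eta,\qquad
\beta:=\eta\,(p\wedge2)\in(0,1),\qquad
\varepsilon_n:=\Big(\frac{\log n}{n}\Big)^{\beta}.
$$

**Theorem 2.1.** *Under Assumptions 1 and 2, there is a constant $C=C(\eta,\theta,\gamma,\kappa_1,\kappa_2)$ such that, for all $n\ge2$,*

*(i)*
$$
\sqrt n\,|\mathbb E\xi_n-\xi|\le Cn^{-1/2}+C\sqrt n\,\varepsilon_n\,\mathbf 1(\xi>0);
$$

*(ii)*
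$$
\mathfrak D\bigg(\frac{\sqrt n(\xi_n-\xi)}{\sqrt{2/5}}\bigg)\le Cn^{-1/2}+C\big(\sqrt\xi+\sqrt n\,\varepsilon_n\big)\mathbf 1(\xi>0).
$$

*Moreover, there is a universal constant $C_0$ such that every bivariate density, with no further assumption, satisfies*
$$
\mathfrak D\bigg(\frac{\sqrt n(\xi_n-\mathbb E\xi_n)}{\sqrt{2/5}}\bigg)\le C_0\big(n^{-1/2}+\sqrt\xi\big). \tag{2.1}
$$

The bounds of [2] are expressed through
$$
a:=\frac{\gamma}{\gamma+1}\Big(\frac{\theta-1}{\theta}\wedge\eta\Big),\qquad
b_n:=n^{-\frac{\gamma}{\gamma+1}}(\log n)^2+\Big(\frac{(\log n)^2}{n}\Big)^{a}.
$$
We always have $\beta\ge a$ (see Section A.2), and this gives the original form of the result.

**Corollary 2.1** (Theorem 2.1 of [2]). *Under Assumptions 1 and 2, there is $C=C(\eta,\theta,\gamma,\kappa_1,\kappa_2)$ such that, for all $n\ge2$,*
$$
\sqrt n\,|\mathbb E\xi_n-\xi|\le Cn^{-1/2}+C\sqrt n\,b_n\mathbf 1(\xi>0). \tag{2.2}
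$$
*If $4\beta\ge1+2a$, and in particular if $a\ge1/2$, then also*
$$
\mathfrak D\bigg(\frac{\sqrt n(\xi_n-\xi)}{\sqrt{2/5}}\bigg)\le Cn^{-1/2}+C\big(\xi+\sqrt{n\log n}\;b_n\big)^{1/2}\mathbf 1(\xi>0). \tag{2.3}
$$

**Remark 2.1.** The condition $4\beta\ge1+2a$ does not appear in [2], but Proposition 3.1 shows that it is necessary. It can fail only if $a<1/2$, and then $\sqrt{n\log n}\,b_n\to\infty$. The proof in [2] absorbs the bias term $\sqrt n\,b_n$ into $(\sqrt{n\log n}\,b_n)^{1/2}$, which is not possible in that range.

**Remark 2.2.** Our constants are uniform, so the density may depend on $n$. In [2] the moment conditions are written as upper limits along a triangular array. These imply our assumptions, with suitable $\kappa_1,\kappa_2$, for all $n$ beyond some $n_0$. They say nothing about smaller $n$, which are covered by enlarging $C$ in terms of $n_0$.

We turn to the test of independence. Let $\Phi$ be the standard normal distribution function and $z_\alpha$ its upper $\alpha$ quantile.

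**Theorem 2.2.** *Let the $n$-th sample be drawn from a density with coefficient $\xi^{(n)}$. Suppose that Assumptions 1 and 2 hold for all large $n$ with fixed parameters, and that $\beta>1/2$. If $\xi^{(n)}\to0$, then*
$$
\sqrt n\,(\xi_n-\xi^{(n)})\xrightarrow{\ w\ }\mathcal N(0,2/5). \tag{2.4}
$$
*Whether or not $\xi^{(n)}\to0$,*
$$
\mathbb P\big(\sqrt n\,\xi_n\ge z_\alpha\sqrt{2/5}\big)=1-\Phi\big(z_\alpha-\sqrt n\,\xi^{(n)}/\sqrt{2/5}\big)+o(1). \tag{2.5}
$$

Thus the power tends to $\alpha$ when $\sqrt n\,\xi^{(n)}\to0$, and to $1$ when $\sqrt n\,\xi^{(n)}\to\infty$. The condition $\beta>1/2$ means that $\eta>1/4$ and $1/\gamma+1/(\eta\theta)<1$. Theorem 2.2 of [2] assumes the stronger condition $a>1/2$, which forces $\eta>1/2$.

## 3. Sharpness of the exponent

This section is not needed for the results above. It shows that the restrictions on the exponents in (2.3) and (2.4) cannot be removed.

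**Proposition 3.1.** *For every $(\eta,\theta,\gamma)$ there is a sequence of densities satisfying Assumptions 1 and 2 with fixed $\kappa_1,\kappa_2$ such that $\xi^{(n)}=n^{-\beta}/10$ and, for some $c>0$ and all large $n$,*
$$
\xi^{(n)}-\mathbb E\xi_n\ge c\,n^{-\beta}.
$$
*Along this sequence, (2.3) fails for every constant $C$ if $4\beta<1+2a$, and (2.4) fails if $\beta\le1/2$.*

For example, $\eta=1/10$ and $\theta=\infty$ give $\beta=1/5$, so (2.3) fails for every $\gamma>1$.

## Appendix A. Proofs of main results

We use two classical inequalities.

**Efron–Stein inequality** ([11]; [4, Theorem 3.1]). Let $T$ be a symmetric function of $m$ i.i.d. observations, and let $T'$ be any function of the first $m-1$ of them. If both are square integrable, then
$$
\operatorname{Var}T\le m\,\mathbb E(T-T')^2. \tag{ES}
$$

**Mean central limit theorem** ([12]; [19, Theorem 4]). If finitely many variables $Z_k$ are independent and centred, and $s^2=\sum_k\mathbb EZ_k^2>0$, then
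$$
\mathcal W\Big(\sum_kZ_k,\ sG\Big)\le s^{-2}\sum_k\mathbb E|Z_k|^3. \tag{CLT}
$$

### A.1 Proof of Theorem 2.1

We may assume $n\ge4$, since for smaller $n$ all the left-hand sides are bounded by a universal constant. Ties have probability zero. In this subsection and in Appendix B, the constants in $O(\cdot)$ are universal.

Arrange the first $m$ observations in a cycle, in increasing order of $X$, with the largest followed by the smallest. Let $\mathcal C_m$ be the set of the $m$ pairs $(i,j)$ such that $j$ follows $i$. Define
$$
A_n:=\sum_{(i,j)\in\mathcal C_n}|R_i-R_j|,\qquad
K_m(y):=\sum_{(i,j)\in\mathcal C_m}\big|\mathbf 1(Y_i\le y)-\mathbf 1(Y_j\le y)\big| .
$$
So $K_m(y)$ counts the edges that cross the level $y$. Each edge contributes at most $n$ to $A_n$, and hence
$$
\xi_n=1-3A_n/n^2+O(1/n). \tag{A.1}
$$
Counting the observations that lie between $Y_i$ and $Y_j$ gives
$$
|R_i-R_j|=\sum_{k=1}^n\big|\mathbf 1(Y_i\le Y_k)-\mathbf 1(Y_j\le Y_k)\big| . \tag{A.2}
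$$
Finally, put $q(u):=2u(1-u)$ and
$$
d_m(y):=\frac1m\,\mathbb E\sum_{(i,j)\in\mathcal C_m}\big(F(y\mid X_i)-F(y\mid X_j)\big)^2,\qquad
\delta_m:=\int d_m\,dF .
$$

***Part (i).*** We need two lemmas. The second is the only place where the assumptions enter.

**Lemma A.1.** *For $m\ge3$ and all $y$, we have $|K_m(y)-K_{m-1}(y)|\le2$, $\operatorname{Var}K_m(y)\le4m$, and*
$$
\frac{\mathbb EK_m(y)}m=q(F(y))-2v(y)+d_m(y),\qquad 0\le d_m(y)\le4v(y).
$$

**Lemma A.2.** *Under Assumptions 1 and 2, $\delta_{n-1}\le C\varepsilon_n$, where $C=C(\eta,\theta,\gamma,\kappa_1,\kappa_2)$.*

By (A.2), $A_n=\sum_kK_n(Y_k)$. Exchangeability, Lemma A.1 and the independence of $Y_n$ from $K_{n-1}(\cdot)$ give
$$
\frac{\mathbb EA_n}{n^2}=\frac{\mathbb EK_n(Y_n)}{n}
=\int\frac{\mathbb EK_{n-1}(y)}{n-1}\,dF(y)+O(1/n)
=\frac13-\frac\xi3+\delta_{n-1}+O(1/n).
$$
By (A.1), therefore,
$$
\mathbb E\xi_n=\xi-3\delta_{n-1}+O(1/n). \tag{A.3}
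$$
If $\xi=0$, then $\delta_{n-1}=0$, because $d_{n-1}\le4v$. Otherwise apply Lemma A.2. This proves (i).

***Part (ii).*** Let $U_i:=F(Y_i)$ and $V_i:=F(Y_i\mid X_i)$, and set
$$
B_n:=\sum_{(i,j)\in\mathcal C_n}|V_i-V_j|+\sum_{i=1}^nq(V_i),\qquad \sigma^2:=\frac{2n}{45}.
$$

**Lemma A.3.** *The $V_i$ are i.i.d. uniform on $[0,1]$ and independent of $(X_1,\dots,X_n)$. Moreover, $\mathbb E(U_i-V_i)^2=\xi/6$.*

**Lemma A.4.** $\mathcal W(B_n-\mathbb EB_n,\ \sigma G)=O(1)$.

We show that $T:=A_n/n-B_n$ has small variance. Let $T':=A_{n-1}/n-B_{n-1}$, where $A_{n-1}$ and $B_{n-1}$ are computed from the first $n-1$ observations alone.

Let $l$ and $r$ be the predecessor and the successor of $n$ in $\mathcal C_n$. Adding observation $n$ has two effects. First, the terms $k=n$ in (A.2) increase the rank differences along the old cycle by $K_{n-1}(Y_n)$ in total. Second, the edge $(l,r)$ is replaced by $(l,n)$ and $(n,r)$. So, with $R_i$ still denoting ranks in the full sample,
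$$
\begin{aligned}
A_n-A_{n-1}&=K_{n-1}(Y_n)+|R_l-R_n|+|R_n-R_r|-|R_l-R_r|,\\
B_n-B_{n-1}&=q(V_n)+|V_l-V_n|+|V_n-V_r|-|V_l-V_r|.
\end{aligned} \tag{A.4}
$$
Writing $e_i:=|R_i/n-V_i|$ and subtracting, we get
$$
|T-T'|\le\big|K_{n-1}(Y_n)/n-q(V_n)\big|+2(e_l+e_n+e_r). \tag{A.5}
$$
We claim that each term on the right has $L^2$ norm $O(n^{-1/2}+\sqrt\xi)$.

*The crossing term.* Condition on $Y_n$ and use Lemma A.1. Since $v\le1/4$, we have $(d_{n-1}-2v)^2\le4v^2\le v$. Hence
$$
\mathbb E\Big(\frac{K_{n-1}(Y_n)}{n-1}-q(U_n)\Big)^2\le\frac4{n-1}+\int(d_{n-1}-2v)^2\,dF\le\frac4{n-1}+\frac\xi6 .
$$
Dividing $K_{n-1}$ by $n$ instead of $n-1$ changes it by at most $1/n$. As $q$ is $2$-Lipschitz on $[0,1]$, Lemma A.3 gives $\|q(U_n)-q(V_n)\|_2\le2\sqrt{\xi/6}$.

*The rank terms.* Given $Y_n$, the variable $R_n-1$ is binomial with parameters $n-1$ and $U_n$. So
$$
\mathbb E\big[(R_n-nU_n)^2\mid Y_n\big]=(n-1)U_n(1-U_n)+(1-U_n)^2\le n,
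$$
and Lemma A.3 gives $\|e_n\|_2\le n^{-1/2}+\sqrt{\xi/6}$. The successor map $N$ of $\mathcal C_n$ is a permutation. By exchangeability,
$$
\mathbb Ee_r^2=\frac1n\,\mathbb E\sum_ke_{N(k)}^2=\frac1n\,\mathbb E\sum_ke_k^2=\mathbb Ee_n^2 .
$$
The same argument with $N^{-1}$ applies to $e_l$. This proves the claim.

Now (ES) and (A.5) give $\operatorname{Var}T=O(1+n\xi)$. By (A.1),
$$
\frac{\sqrt n(\xi_n-\mathbb E\xi_n)}{\sqrt{2/5}}=-\frac{B_n-\mathbb EB_n}{\sigma}-\frac{T-\mathbb ET}{\sigma}+O(n^{-1/2}).
$$
By Lemma A.4 and the symmetry of $G$, the first term on the right is within $O(n^{-1/2})$ of $G$ in the distance $\mathcal W$. The second has $L^1$ norm $O(n^{-1/2}+\sqrt\xi)$. This proves (2.1).

Centring at $\xi$ instead of $\mathbb E\xi_n$ changes $\mathfrak D$ by at most $\sqrt{5n/2}\,|\mathbb E\xi_n-\xi|$. So (ii) follows from (2.1) and (i). ∎

### A.2 Proof of Corollary 2.1

Again we may assume $n\ge4$. We have $a\le\eta$, and so
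$$
\frac a{\eta p}=a\Big(1+\frac1\gamma\Big)+\frac a{\eta\theta}\le\frac{\theta-1}\theta+\frac1\theta=1 .
$$
Hence $a\le\beta$ and $\varepsilon_n\le(\log n/n)^a\le b_n$, which gives (2.2). If $4\beta\ge1+2a$, then
$$
n\varepsilon_n^2\le n\Big(\frac{\log n}n\Big)^{1/2+a}\le\sqrt{n\log n}\;b_n,
$$
which gives (2.3). Finally, $a\ge1/2$ implies $4\beta\ge4a\ge1+2a$. ∎

### A.3 Proof of Theorem 2.2

Since $\sqrt n\,\varepsilon_n\to0$, Theorem 2.1(ii) gives (2.4).

For (2.5), it suffices to consider subsequences along which $\xi^{(n)}$ converges. If the limit is zero, the distribution functions in (2.4) converge uniformly, and (2.5) follows. If the limit is positive, Theorem 2.1(ii) shows that $\sqrt n\,\mathbb E|\xi_n-\xi^{(n)}|$ is bounded. Both sides of (2.5) then tend to $1$. ∎

### A.4 Proof of Proposition 3.1

*Construction.* Let $n\ge4$. Take $(\rho,\lambda)=(n^{-\beta},1)$ if $p\le2$, and $(\rho,\lambda)=(1,n^{-\eta})$ if $p>2$. In both cases
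$$
\rho\lambda^2=n^{-\beta},\qquad\lambda n^\eta\rho^{1/p}=1,\qquad n\rho>1 .
$$
Put $M=\rho^{-1/\gamma}$ and $k=\lceil n\rho\rceil$, so that $2\le k\le2n\rho$. Let $X$ be uniform on $[0,M]$ with probability $\rho$, and uniform on $[-1,0]$ otherwise. For $y\in[0,1]$, set
$$
F(y\mid x)=y+g(x)\,y(1-y),\qquad g(x)=\lambda\sin(2\pi kx/M)\,\mathbf 1(0\le x\le M).
$$
The conditional density $1+g(x)(1-2y)$ is nonnegative. Since $\mathbb Eg(X)=0$, the variable $Y$ is uniform. Since $\int_0^1y^2(1-y)^2dy=1/30$, we get $\xi^{(n)}=\mathbb Eg(X)^2/5=n^{-\beta}/10$.

*The assumptions.* We have $\mathbb E|X|^\gamma\le2$. Also,
$$
|g(x_1)-g(x_2)|\le2\pi\lambda\min\{1,\ k|x_1-x_2|/M\},
$$
and the left side vanishes unless one of the points lies in $[0,M]$. So Assumption 1 holds with
$$
L_1(x,y)=L_2(x,y)=2\pi\lambda(k/M)^\eta\,\mathbf 1(0\le x\le M).
$$
The $L^\theta$ norm of this function is at most $4\pi\lambda n^\eta\rho^{1/p}=4\pi$.

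*The bias.* By exchangeability, $30\,\delta_{n-1}=\mathbb E(g(X_1)-g(X_j))^2$, where $j$ follows $1$ in $\mathcal C_{n-1}$. Apply the distribution function of $X$ and identify $0$ with $1$. The sample becomes $n-1$ independent uniform points on a circle of length one. On an arc of length $\rho$, the function $g$ becomes a sine wave with $k$ periods, each of length $\tau=\rho/k\in[1/(2n),1/n]$.

The gap $S$ from point $1$ to its successor is independent of the position of point $1$, and has density $(n-2)(1-s)^{n-3}$. Hence
$$
\mathbb P(\tau/4\le S\le\tau/2)\ge\frac{n-2}{8n}\Big(1-\frac1{2n}\Big)^{n-3}\ge\frac1{32}.
$$
Fix such a value of $S$, and average over the position of point $1$ in the first $k-1$ periods. The mean squared increment of the wave is $\lambda^2(1-\cos(2\pi S/\tau))\ge\lambda^2$. These periods have total length at least $\rho/2$. Therefore $30\,\delta_{n-1}\ge\rho\lambda^2/64=n^{-\beta}/64$. As $\beta<1$, the lower bound on the bias follows from (A.3).

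*Consequences.* Taking $\varphi(t)=t$ in Definition 2.1 shows that the left side of (2.3) is at least $cn^{1/2-\beta}$. Suppose $4\beta<1+2a$. Then $a<1/2$, because $a\le\beta$. The right side of (2.3) is thus at most a constant times $n^{1/4-a/2}(\log n)^{5/4}$, which is $o(n^{1/2-\beta})$.

If $\beta\le1/2$, then $\sqrt n(\xi^{(n)}-\mathbb E\xi_n)\ge c$ for large $n$. But $\sqrt n(\xi_n-\mathbb E\xi_n)$ converges in law to $\mathcal N(0,2/5)$ by (2.1). So (2.4) fails. ∎

## Appendix B. Proofs of lemmas

### B.1 Proof of Lemma A.1

Inserting observation $m$ replaces one edge by two. So $|K_m(y)-K_{m-1}(y)|\le2$, and (ES) gives the variance bound.

Condition on the $X_i$, and write $s=F(y\mid X_i)$ and $t=F(y\mid X_j)$. The edge $(i,j)$ crosses $y$ with probability
$$
s(1-t)+t(1-s)=\tfrac12q(s)+\tfrac12q(t)+(s-t)^2 .
$$
Every index lies on two edges, and $\mathbb E\,q(F(y\mid X))=q(F(y))-2v(y)$. Summing over the edges gives the formula for the mean. Summing the inequality $(s-t)^2\le2(s-F(y))^2+2(t-F(y))^2$ in the same way gives $d_m\le4v$. ∎

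### B.2 Proof of Lemma A.2

Let $m=n-1$. Choose one of the $m-1$ pairs of consecutive order statistics of $X_1,\dots,X_m$ uniformly at random, and call it $X'<X''$. The laws of $X'$ and $X''$ are each at most $m/(m-1)\le2$ times the law of $X$. Put
$$
\Lambda=1+L_1(X',Y^*)+L_2(X'',Y^*),\qquad H=1+|X'|+|X''|,\qquad J=\int_{X'}^{X''}\frac{dt}{1+|t|}.
$$
The assumptions give $\|\Lambda\|_\theta\le C$ and $\|H\|_\gamma\le C$. The intervals between consecutive order statistics are disjoint, so by Jensen's inequality
$$
\mathbb EJ\le\frac2{m-1}\,\mathbb E\log\big(1+\max_{i\le m}|X_i|\big)\le\frac{2\log(1+m\,\mathbb E|X|)}{m-1}\le\frac{C\log n}n .
$$

Let $D=|F(Y^*\mid X')-F(Y^*\mid X'')|$. Since $X''-X'\le HJ$, Assumption 1 gives $D\le\Lambda H^\eta J^\eta$. Apply Hölder's inequality to the $p$-th power of this product, with the conjugate exponents $\theta/p$, $\gamma/(\eta p)$ and $1/(\eta p)$. This yields
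$$
\|D\|_p\le\|\Lambda\|_\theta\,\|H\|_\gamma^\eta\,(\mathbb EJ)^\eta\le C(\log n/n)^\eta .
$$
Since $D\le1$, we get $\mathbb ED^2\le\mathbb ED^{p\wedge2}\le\|D\|_p^{p\wedge2}\le C\varepsilon_n$. The edge that closes the cycle contributes at most $1/m$ to $\delta_m$. So $\delta_m\le\mathbb ED^2+1/m\le C\varepsilon_n$. ∎

### B.3 Proof of Lemma A.3

Given $X=x$, the variable $V=F(Y\mid x)$ is uniform, because $F(\cdot\mid x)$ is continuous. This proves the first assertion.

The function $\Delta=F(\cdot\mid x)-F$ is absolutely continuous and vanishes at $\pm\infty$. Hence $\int\Delta^2\,d\Delta=[\Delta^3/3]_{-\infty}^{\infty}=0$, and
$$
\mathbb E\big[(V-U)^2\mid X=x\big]=\int\Delta(y)^2\,dF(y\mid x)=\int\Delta(y)^2\,dF(y).
$$
Averaging over $x$ gives $\int v\,dF=\xi/6$. ∎

### B.4 Proof of Lemma A.4

List the $V_i$ in increasing order of $X_i$ as $W_1,\dots,W_n$, and put $W_{n+1}=W_1$. By Lemma A.3, $W_1,\dots,W_n$ are i.i.d. uniform. On $[0,1]^2$, define
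$$
h(u,t):=|u-t|+u(1-u)+t(1-t)-\tfrac23,
$$
so that $|h|\le1$. Since $\int_0^1|u-t|\,dt=\frac12-u(1-u)$, the function $h$ integrates to zero in each variable. It follows that $B_n-\mathbb EB_n=\sum_{i=1}^nh(W_i,W_{i+1})$, and that
$$
\iint h^2=\iint|u-t|\,h(u,t)\,du\,dt=\frac16+2\Big(\frac1{12}-\frac1{30}\Big)-\frac29=\frac2{45}.
$$

For $1\le k\le(n-1)/2$, put
$$
Z_k:=h(W_{2k-1},W_{2k})+h(W_{2k},W_{2k+1}).
$$
Then $\sum_kZ_k$ differs from $B_n-\mathbb EB_n$ by at most $2$. Let $\mathcal F$ be generated by the $W_i$ with odd $i\le n$. Given $\mathcal F$, the $Z_k$ are independent, centred and bounded by $2$.

Put $s^2:=\sum_k\mathbb E[Z_k^2\mid\mathcal F]$, and take $G$ independent of the data. Applying (CLT) conditionally on $\mathcal F$, where the case $s=0$ is trivial, and then averaging gives $\mathcal W(\sum_kZ_k,sG)\le2$.

The two summands of $Z_k$ are uncorrelated, as one sees by integrating out $W_{2k-1}$. Hence $\mathbb EZ_k^2=4/45$ and $\mathbb Es^2=\sigma^2+O(1)$. The terms of $s^2$ are bounded, and any two whose indices differ by at least $2$ are independent. Hence $\operatorname{Var}(s^2)=O(n)$. We conclude that
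$$
\mathcal W(B_n-\mathbb EB_n,\sigma G)\le4+\mathbb E|s-\sigma|\le4+\frac{\mathbb E|s^2-\sigma^2|}{\sigma}=O(1).\qquad∎
$$
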